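\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{slashed}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}

\title{Two Tumbles to the Top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Global Extended Technicolor (GETC), the top quark and the techni-fermions are massless bound states of a chiral gauge theory. The known model has to confine above $10^{6\div7}$~TeV to avoid nucleon decay, and its chiral dynamics does not by itself give mass to the top. We show that the second problem is general: with one confining chiral group of the standard type, either the top stays massless or exotic coloured fermions do. We then construct a scalar-free model with two such groups that solves both problems. Baryon and lepton numbers are accidental symmetries, so the nucleon decay bound disappears. The gauge dynamics alone couples the top to a Goldstone Higgs in a custodial coset. The only extra Technicolor-neutral baryon is a quark with $B=-2/3$, $L=-1$ and mass $m_t/\sin\theta_t$, where $\theta_t$ is a vacuum misalignment angle. Dimensional analysis places the GETC scale near $10$~TeV, with no walking. As in the original proposal, we assume that the chiral theories confine without breaking their global symmetries.
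\end{abstract}
\maketitle

A new confining force, Technicolor (TC), can account for the electroweak scale without elementary scalars~\cite{TC}, and it can deliver a light Higgs as a pseudo-Nambu-Goldstone boson (pNGB)~\cite{KG}. The top quark may then obtain its mass by mixing with composite fermions, a mechanism known as partial compositeness~\cite{Kaplan}. Several gauge-fermion theories contain the required bound states~\cite{FK,Vecchi}.

The hard part is the origin of the mixing, which in these theories is a four-fermion interaction put in by hand. Extended Technicolor~\cite{ETC} obtains such interactions from a larger gauge group, whose breaking must in turn be explained. Renormalisable completions of partial compositeness exist~\cite{FPC,TPS}. The Techni-Pati-Salam model~\cite{TPS}, in particular, covers three families and can preserve baryon number. These completions, however, contain elementary scalars. Cacciapaglia, Vatani and Wang~\cite{CVW} proposed a scalar-free alternative, {\it Global Extended Technicolor} (GETC). There, the top and the techni-fermions are massless baryons of a chiral gauge theory, and composite vectors mediate the interactions among them. Their $\SU(4)$ model has two drawbacks. First, the mediators induce nucleon decay, which requires $f_{\rm GETC}\gtrsim10^{6\div7}$~TeV. A long walking regime with large anomalous dimensions is then needed, whereas later Lattice studies of candidate theories have found moderate ones~\cite{lat10,lat44}. Second, accidental $\UU(1)$ symmetries forbid the top Yukawa coupling, so that interactions from a still higher scale have to be invoked.

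In this letter we remove both drawbacks. We first prove that the second one cannot be avoided with a single chiral group, unless massless coloured exotics are accepted. We then give a model with two chiral groups in which the GETC and TC forces suffice to generate the top Yukawa, while baryon number $B$ and lepton number $L$ are conserved as in the Standard Model (SM). The idea of building left- and right-handed quarks in separate preon theories, joined by a condensate of composite fermions, is due to Khlebnikov and Peccei~\cite{KP}. Their model is Higgsless, and it needs three preon groups and a further confining ``metacolor'' force in addition to TC. Here TC itself provides the link, and the Higgs is a pNGB. Chiral preons have also been used recently to build all three families without a TC sector~\cite{Dobrescu}, in a model where the proton decays.

We consider the same two chiral theories as Ref.~\cite{CVW}. The Bars-Yankielowicz (BY) theory is an $\SU(n)$ gauge theory with one Weyl fermion $\xi_S$ in the symmetric representation and $n+4$ anti-fundamentals $\xi_i$. Calling $V$ the flavour space of the $\xi_i$, the 't~Hooft anomalies are matched by massless baryons $\mathcal B_{ij}=\langle\xi_S\xi_i\xi_j\rangle$ in $\Lambda^2V$~\cite{BY}. The generalised Georgi-Glashow (GG) theory has one antisymmetric and $n-4$ anti-fundamentals, with baryons in $S^2V$~\cite{DRS}. Any Hermitian matrix $h$ on $V$ generates a symmetry free of $\SU(n)$ anomalies. In the BY theory, the charges are
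\begin{equation}
\xi_i:\ h_i+\frac{{\rm tr}\,h}{n}\,,\qquad \xi_S:\ -\frac{2\,{\rm tr}\,h}{n}\,,
\label{eq:h}
\end{equation}
so that $\mathcal B_{ij}$ has charge $h_i+h_j$. We always label preons by $h_i$, and all Weyl fields are left-handed. Our results rest on two assumptions about the strong dynamics, both also made in Ref.~\cite{CVW}:
\begin{itemize}
\item[(A1)] Each chiral group confines without breaking its global symmetry, and the baryons above are its only massless states.
\item[(A2)] Below that scale, TC is an asymptotically free theory with a simple gauge group, and its fermions are vector-like under $\mathcal G_\TC\times\mathcal G_{\rm SM}$. As in QCD, it forms a colour-singlet bilinear condensate, preserves the symmetries of that condensate~\cite{VW}, and produces no massless fermions.
\end{itemize}
The status of (A1) is unsettled. It is compatible with large-$n$ arguments~\cite{EPPZ}. For the BY theory, a recent functional renormalisation group study finds confinement without symmetry breaking for $n>3.81^{+0.23}_{-0.31}$~\cite{LPV}, although it does not determine the spectrum. Arguments from softly broken supersymmetry~\cite{CMT} and from generalised anomalies~\cite{BKL} point instead to symmetry breaking (see Ref.~\cite{ST} for a different conclusion on the latter). We will therefore construct a family of models in which $n$ can be arbitrarily large.

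The reason for using two chiral groups is a selection rule. Take a renormalisable, scalar-free model whose fermions are colour singlets, triplets or anti-triplets. Assign them a {\it colour number} $C=0,+1,-1$ respectively. We claim the following. {\it Suppose that there is a single BY or GG group, that (A1) and (A2) hold, and that every coloured baryon left massless before electroweak breaking has the gauge charges of $q$, $t^c$ or $b^c$. Then there is no top Yukawa coupling.} Here and below we neglect SM instantons unless stated otherwise.

To prove this, we first show that no preon carries both colour and TC. Suppose that one transforms as $(R,\mathbf 3)$, where $R$ has dimension $d\geq2$ and Dynkin index $T_R$; an anti-triplet is treated in the same way. The baryons made of two such preons have a total TC index of at least $3(3d-2)T_R$. They all have the same non-zero triality, so (A2) requires an equal index from their conjugates. Since $R\otimes\bar R$ contains the adjoint, we have $2dT_R\geq T_{\rm adj}$. The total index of the Weyl techni-fermions thus obeys
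\begin{equation}
\sum T\geq6(3d-2)T_R\geq12\,d\,T_R\geq6\,T_{\rm adj}\,,
\end{equation}
while asymptotic freedom requires $\sum T<\frac{11}{2}T_{\rm adj}$.

It follows that each composite techni-fermion contains at most one coloured preon. The colour number of any techni-fermion is then fixed by its colour representation. Hence $C$ has no TC anomaly, the condensate and the Higgs are neutral under it, and it remains unbroken. Elementary TC-neutral fermions feel only the SM gauge forces, so they neither mix with baryons nor couple to the Higgs. Both $q$ and $t^c$ must therefore be baryons, with opposite values of $C$.

Write the TC-neutral part of $V$ as
\begin{equation}
(\mathbf 3\otimes A)\oplus(\bar{\mathbf 3}\otimes\bar A')\oplus(\mathbf 1\otimes Z)\,,
\end{equation}
where $A$, $A'$ and $Z$ are electroweak representations. Let $I_k$ denote the TC-neutral baryons with $C=k$ minus the conjugates of those with $C=-k$. Massive states cancel in this difference. For the BY theory,
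\begin{align}
I_1&=\mathbf 3\otimes(A\otimes Z-A'\otimes\bar Z)\,,\\
I_2&=\mathbf 6\otimes(\Lambda^2A-\Lambda^2A')+\bar{\mathbf 3}\otimes(S^2A-S^2A')\,.
\end{align}
For the GG theory, $\Lambda^2$ and $S^2$ are interchanged. By hypothesis the sextet term vanishes. The characters satisfy $\chi_{S^2A}(g)-\chi_{\Lambda^2A}(g)=\chi_A(g^2)$, so the coefficient of $\bar{\mathbf 3}$ has character
\begin{equation}
\pm\left[\chi_A(g^2)-\chi_{A'}(g^2)\right].
\label{eq:char}
\end{equation}
This is even under the centre of $\SU(2)_L$, so it contains no doublet. Thus $q$ has $C=+1$, and a Yukawa coupling needs a $t^c$ with $C=-1$. Both $A$ and $A'$ are then non-zero, and the cancellation of the sextets forces $\dim A=\dim A'$. Consequently Eq.~\eqref{eq:char} vanishes at $g=1$. Its value there is the number of massless anti-triplets with $C=2$, so there are none, and Eq.~\eqref{eq:char} vanishes for all $g$. Every $g$ is a square, hence $A\simeq A'$ and
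\begin{equation}
I_1=\mathbf 3\otimes A\otimes(Z-\bar Z)\,.
\end{equation}
Representations of $\SU(2)_L$ are self-conjugate, so $I_1$ vanishes when restricted to $\SU(2)_L$. There is then no massless doublet $q$, which completes the proof.

The model of Ref.~\cite{CVW} has $A'=0$, and its top Yukawa operator carries $C=1+2=3$. We find that four-fermion operators built from the fields in its Table~II cannot repair this. Each of those fields has hypercharge $Y=-C/3+W/2$, where $W$ is its number of weak indices and $|C|+|W|\leq1$. A gauge-invariant operator has $(C,W)=(3k,2k)$ with integer $k$, so it needs at least five fields to violate $C$. For that field content, a top mass first arises from six-fermion operators.

\begin{table*}[t]
\begin{tabular}{|c|c|c|c|c|c|c||c|c|}
\hline
 & $\SU(K+1)_\xi$ & $\SU(K)_\eta$ & $\SU(K)_\TC$ & $\SU(3)_c$ & $\SU(2)_L$ & $\UU(1)_Y$ & $B$ & $L$\\
\hline
$\xi_S$ & Sym & $1$ & $1$ & $1$ & $1$ & $0$ & & \\
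$\xi_c$ & $\overline{K+1}$ & $1$ & $1$ & $3$ & $1$ & $-1/3$ & $1/3$ & $1/2$\\
$\xi_w$ & $\overline{K+1}$ & $1$ & $1$ & $1$ & $2$ & $1/2$ & $0$ & $-1/2$\\
$\xi_T$ & $\overline{K+1}$ & $1$ & $K$ & $1$ & $1$ & $0$ & $0$ & $1/2$\\
\hline
$\eta_S$ & $1$ & Sym & $1$ & $1$ & $1$ & $0$ & & \\
$\eta_c$ & $1$ & $\bar K$ & $1$ & $\bar3$ & $1$ & $1/3$ & $-1/3$ & $-1/2$\\
$\eta_s$ & $1$ & $\bar K$ & $1$ & $1$ & $1$ & $-1$ & $0$ & $1/2$\\
$\eta_T$ & $1$ & $\bar K$ & $\bar K$ & $1$ & $1$ & $0$ & $0$ & $-1/2$\\
\hline
$b^c$ & $1$ & $1$ & $1$ & $\bar3$ & $1$ & $1/3$ & $-1/3$ & $0$\\
$l$ & $1$ & $1$ & $1$ & $1$ & $2$ & $-1/2$ & $0$ & $1$\\
$Q^c$ & $1$ & $1$ & $\bar K$ & $1$ & $2$ & $-1/2$ & $0$ & $0$\\
$E$ & $1$ & $1$ & $K$ & $1$ & $1$ & $1$ & $0$ & $0$\\
$N,\ N^c$ & $1$ & $1$ & $K,\ \bar K$ & $1$ & $1$ & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\caption{Fermions of the two-group GETC model, for any $K\geq3$. For the preons, the last two columns list the labels $h_i$, from which the charges of all preons follow by Eq.~\eqref{eq:h}. The two light families are elementary and are not shown.}
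\label{tab:UV}
\end{table*}

The proof suggests a way out. Triplet and anti-triplet preons are both needed, but they should not be able to bind to the same partners. We therefore place them in two different BY theories, as shown in Table~\ref{tab:UV}, with $\mathcal G_\TC=\SU(K)$. The flavour spaces have dimensions $3+2+K$ and $3+1+K$, which fixes the groups to be $\SU(K+1)_\xi$ and $\SU(K)_\eta$. For $K=3$ the $\xi$ sector is the $\SU(4)$ theory of Ref.~\cite{CVW}. In view of Ref.~\cite{LPV}, our benchmark is $K=4$. The only renormalisable interaction besides the gauge couplings is a mass $m_NNN^c$.

All gauge anomalies cancel. Each BY sector is anomaly free, and $Y$ is traceless on each flavour space. The remaining conditions read
\begin{align}
\SU(K)_\TC^3:&\quad (K+1)-K-2+1=0\,,\nonumber\\
\SU(3)_c^3,\ \SU(3)_c^2Y:&\quad (K+1)-K-1=0\,,\nonumber\\
\SU(2)_L^2Y:&\quad (K+1)-1-K=0\,,\nonumber\\
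\SU(K)_\TC^2Y:&\quad -1+1=0\,,\nonumber\\
Y:&\quad 1-1-K+K=0\,,\nonumber\\
Y^3:&\quad 5(K+1)-32K\nonumber\\
&\quad\ +4-9-9K+36K=0\,.
\end{align}
The number of weak doublets, $2K+2$, is even.

In the bases $(\xi_c,\xi_w,\xi_T)$ and $(\eta_c,\eta_s,\eta_T)$, the massless baryons are
\begin{equation}
\mathcal B=\begin{pmatrix}U^c&q&X\\-q&\tau^c&Q\\-X&-Q&\lambda\end{pmatrix},\quad
\tilde{\mathcal B}=\begin{pmatrix}U&t^c&X^c\\-t^c&0&E^c\\-X^c&-E^c&\lambda^c\end{pmatrix}.
\end{equation}
Their charges are listed in Table~\ref{tab:IR}. Together with $b^c$ and $l$, the TC-neutral states form one SM family and one vector-like pair $U,U^c$. The latter has the gauge charges that Ref.~\cite{CVW} assigned to the right-handed top, which now comes from the $\eta$ sector instead. The TC theory is vector-like. It has one Dirac fermion $\lambda$ in the antisymmetric representation and seven Dirac fundamentals,
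\begin{equation}
\psi_A=(X^{1,2,3},\,Q^+,\,Q^0,\,E,\,N)\,,
\end{equation}
whose partners we denote by $\psi^{cA}$.

\begin{table}[t]
\begin{tabular}{|c|c|c||c|c|}
\hline
 & $\SU(K)_\TC$ & $(\SU(3)_c,\SU(2)_L)_Y$ & $B$ & $L$\\
\hline
$q$ & $1$ & $(3,2)_{1/6}$ & $1/3$ & $0$\\
$\tau^c$ & $1$ & $(1,1)_{1}$ & $0$ & $-1$\\
$U^c$ & $1$ & $(\bar3,1)_{-2/3}$ & $2/3$ & $1$\\
$X$ & $K$ & $(3,1)_{-1/3}$ & $1/3$ & $1$\\
$Q$ & $K$ & $(1,2)_{1/2}$ & $0$ & $0$\\
$\lambda$ & $\Lambda^2K$ & $(1,1)_0$ & $0$ & $1$\\
\hline
$t^c$ & $1$ & $(\bar3,1)_{-2/3}$ & $-1/3$ & $0$\\
$U$ & $1$ & $(3,1)_{2/3}$ & $-2/3$ & $-1$\\
$X^c$ & $\bar K$ & $(\bar3,1)_{1/3}$ & $-1/3$ & $-1$\\
$E^c$ & $\bar K$ & $(1,1)_{-1}$ & $0$ & $0$\\
$\lambda^c$ & $\Lambda^2\bar K$ & $(1,1)_0$ & $0$ & $-1$\\
\hline
\end{tabular}
\caption{Massless baryons of the $\xi$ sector (top block) and of the $\eta$ sector (bottom block).}
\label{tab:IR}
\end{table}

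The charges $B$ and $L$ in the tables are accidental symmetries of the renormalisable theory, and $B=C/3$. By Eq.~\eqref{eq:h} they have no GETC anomaly. Their other anomalies can be read off from the baryons. Apart from the SM families, all fermions come in pairs with opposite gauge charges and opposite $B$ and $L$. Hence there is no TC or QCD anomaly, and the electroweak one is that of the SM, with $\Delta B=\Delta L=3$. The TC condensates, which pair the same fields, are neutral.\footnote{We take the vacuum in which $\lambda$ pairs with $\lambda^c$. This is automatic for $K\geq5$. For $K=3,4$ it is a choice of alignment, on which the conservation of $B$ does not depend.} Therefore {\it the GETC dynamics induces no nucleon decay, at any order and whatever its scale}. The operator $(U^{c\dagger}\sbar^\mu q)(\tau^{c\dagger}\sbar_\mu q)$, responsible for the bound of Ref.~\cite{CVW}, is still generated. It now conserves $B$ and $L$, and it describes the decay of $U$.

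We next derive the couplings of the top. In the $\xi$ sector, the flavour currents are $J_i{}^{j\,\mu}=\mathcal B^{\dagger jk}\sbar^\mu\mathcal B_{ik}$. A Lorentz-scalar pair of baryons lies in $S^2(\Lambda^2V)$, which has two irreducible components. There are thus exactly two invariant four-baryon operators,
\begin{equation}
\mathcal L_4=-\frac{1}{4f_\xi^2}\left[J_i{}^{j}\cdot J_j{}^{i}+\kappa\,J_i{}^i\cdot J_j{}^j\right].
\label{eq:L4}
\end{equation}
The exchange of the adjoint vector mesons gives $f_\xi\approx M_\rho/g_\rho$, but we only need the coefficient to be non-zero. The second term does not change flavour. By a Fierz identity, the first one involves
\begin{equation}
J_i{}^{j}\cdot J_j{}^{i}=2\,(\mathcal B^{\dagger jk}\mathcal B^{\dagger il})(\mathcal B_{ik}\mathcal B_{jl})\,.
\end{equation}
Split the flavour index into a TC index $\alpha$ and a TC-neutral index $A$. Then $\mathcal B_{A\alpha}=\psi_{A\alpha}$ and $\mathcal B_{\alpha\beta}=\lambda_{\alpha\beta}$, while $F_{AB}\equiv\mathcal B_{AB}$ collects $U^c$, $q$ and $\tau^c$. The terms linear in $F$ arise when one of the pairs $(ik)$, $(jl)$ equals $(AB)$ and the other equals $(\alpha\beta)$. The two choices contribute equally. Repeating these steps in the $\eta$ sector, where $\tilde F$ collects $U$ and $t^c$, we obtain
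\begin{align}
\mathcal L_{\rm mix}&=-\frac{F_{AB}\,\mathcal O^{AB}}{f_\xi^2}-\frac{\tilde F^{CD}\,\tilde{\mathcal O}_{CD}}{f_\eta^2}+{\rm h.c.}\,,\label{eq:mix}\\
\mathcal O^{AB}&=\lambda_{\alpha\beta}\,(\psi^{\dagger A\alpha}\psi^{\dagger B\beta})\,,\nonumber\\
\tilde{\mathcal O}_{CD}&=\lambda^{c\,\alpha\beta}\,(\psi^{c\dagger}_{C\alpha}\psi^{c\dagger}_{D\beta})\,.\nonumber
\end{align}
These are partial compositeness couplings. In Eq.~\eqref{eq:mix}, $A,B$ run over the flavours $X,Q$, and $C,D$ run over $X,E$.

The TC condensate $\langle\psi_A\psi^{cB}\rangle\propto\Sigma_A{}^B$ breaks $\SU(7)\times\SU(7)$ to $\SU(7)$. The four colourless flavours span the custodial coset $\SU(4)\times\SU(4)/\SU(4)$ of Ref.~\cite{MaC}, with $(E,N)$ forming an $\SU(2)_R$ doublet. It contains two Higgs doublets, $QE^c$ and $QN^c$. We parametrise their vacuum values by taking $\Sigma$ to be the identity on $X$, a rotation by $\theta_t$ in the $(Q^+,E)$ plane, and a rotation by $\theta_b$ in the $(Q^0,N)$ plane. The kinetic term $\frac{f^2}{4}{\rm Tr}\,|D_\mu\Sigma|^2$ gives
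\begin{align}
v^2&=2f^2(1-\cos\theta_t\cos\theta_b)\,,\nonumber\\
\rho&=1+\frac{(\cos\theta_t-\cos\theta_b)^2}{\sin^2\theta_t+\sin^2\theta_b}\,,
\label{eq:rho}
\end{align}
where $v=246$~GeV. The custodial vacuum is $\theta_b=\theta_t$.

The fermion masses follow from Eq.~\eqref{eq:mix} at second order, through a two-point function of the TC theory (compare Ref.~\cite{GS}). For $\Sigma=1$, the unbroken $\SU(7)$ allows a single flavour structure. A chiral rotation then fixes the dependence on $\Sigma$:
\begin{multline}
\int d^4x\,e^{ipx}\langle\mathcal O^{AB}(x)\,\tilde{\mathcal O}_{CD}(0)\rangle\\
=G(p^2)\left[\Sigma^\dagger_C{}^A\,\Sigma^\dagger_D{}^B-(A\leftrightarrow B)\right],
\end{multline}
where we omit the spinor $\epsilon$ tensor and a constant phase. The correlators $\langle\mathcal O\mathcal O\rangle$ and $\langle\tilde{\mathcal O}\tilde{\mathcal O}\rangle$ vanish because $\lambda$ number is conserved. The correlator $\langle\mathcal O\mathcal O^\dagger\rangle$ does not depend on $\Sigma$, since $\Sigma$ can be rotated away by acting on $\psi^c$ alone. It therefore rescales all components of $F$ equally, and the same holds for $\tilde F$. Absorbing these factors into $f_{\xi,\eta}$, we find
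\begin{align}
\mathcal L_{\rm mass}&=-\frac M2\,F_{AB}\tilde F^{CD}\,\Sigma^\dagger_C{}^A\,\Sigma^\dagger_D{}^B+{\rm h.c.}\nonumber\\
&=-M\left(U^cU+\sin\theta_t\;t\,t^c\right)+{\rm h.c.}\,,
\label{eq:mass}
\end{align}
up to field phases, with
\begin{equation}
M=\frac{4\,G(0)}{f_\xi^2f_\eta^2}\,.
\label{eq:M}
\end{equation}
Thus the same gauge dynamics generates the top Yukawa and removes the only exotic pair. The unknown strong coefficient cancels in the ratio of the two masses:
\begin{equation}
M_U=\frac{m_t}{\sin\theta_t}\,.
\label{eq:MU}
\end{equation}
In the custodial vacuum this reads $M_U=y_tf$. The relation holds at leading order in $f^2/f_{\xi,\eta}^2$, in the SM gauge couplings and in the techni-fermion masses. The $U$ quark cannot mix with the top, since their $B$ and $L$ differ. Its signature is the decay $U\to\bar t\,\bar b\,\tau^+$, together with two-body decays into coloured pNGBs if these are light enough.

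One may worry that $G(0)$ vanishes, because of an overlooked discrete symmetry or a cancellation between resonances of opposite parity. We can address this with the positivity methods of Refs~\cite{VW,Weingarten}. Consider the regulated Euclidean TC theory in a finite volume $\mathcal V$, with zero vacuum angle and a Dirac mass $m>0$ for each techni-fermion. Its measure is positive. For fixed $A\neq B$, write $\mathcal O^{AB}=\Gamma(\Psi_1\otimes\Psi_2\otimes\Psi_3)$. Here $\Psi_1$ is the Dirac field of $\lambda$, $\Psi_{2,3}$ are the charge conjugates of the flavours $A$ and $B$, and $\Gamma$ contains the index contractions and one chiral projector $P$ for each field. Up to a phase, $\tilde{\mathcal O}_{AB}$ is the contraction of the three $\bar\Psi$'s with $\Gamma^\dagger$. The flavours are distinct, so there is a single Wick contraction. Each propagator appears in the form
\begin{equation}
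P(\slashed D+m)^{-1}P=\sum_i w_i\,P\phi_i\,(P\phi_i)^\dagger\,,
\end{equation}
where $\slashed D\phi_i=i\mu_i\phi_i$ and $w_i=m/(m^2+\mu_i^2)>0$. Taking the spinor trace and averaging over gauge fields gives
\begin{multline}
G(p^2)=\frac1{2\mathcal V}\Big\langle\sum_{ijk}w_iw_jw_k\\
\times\Big\|\int d^4x\,e^{ipx}\,\Gamma(\phi_i\otimes\phi_j\otimes\phi_k)\Big\|^2\Big\rangle\,.
\label{eq:pos}
\end{multline}
Every term is non-negative. The sum is strictly positive, because the eigenmodes are complete and $\Gamma\neq0$. Hence no symmetry of the vacuum forbids $G(0)$, and the modes cannot cancel one another. In the chiral limit, $w_i\to\pi\delta(\mu_i)$, and $G(0)$ measures the squared overlap of the near-zero modes that build the condensates~\cite{BC}. Eq.~\eqref{eq:pos} gives no lower bound in that limit, so the size of $G(0)$ has to be estimated or computed on the Lattice.

Naive dimensional analysis gives $4G(0)=c\,\Lambda_\TC f^4$, with $\Lambda_\TC\approx4\pi f$ and $c$ of order one. Then Eq.~\eqref{eq:M} implies
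\begin{equation}
f_{\rm GETC}\equiv\sqrt{f_\xi f_\eta}\approx f\left(\frac{4\pi c\,f}{M_U}\right)^{1/4}.
\end{equation}
As an example, take a running mass $m_t\approx150$~GeV and $\theta_t=0.06$, so that $M_U\approx2.5$~TeV. For $0\leq\theta_b\leq\theta_t$, Eq.~\eqref{eq:rho} gives $f$ between $2.9$ and $4.1$~TeV, and $\rho-1\leq\tan^2(\theta_t/2)\approx9\times10^{-4}$. We obtain
\begin{equation}
f_{\rm GETC}\approx(6\div9)\,c^{1/4}~{\rm TeV}\,,
\end{equation}
five to six orders of magnitude below the bound of Ref.~\cite{CVW}. No walking is needed. The price is that $f_{\rm GETC}/f\approx2\,c^{1/4}$, so corrections to Eq.~\eqref{eq:MU} may be sizeable. The value of $c$ also matters: a Lattice study of another $\SU(4)$ theory found the analogous matrix element too small for a realistic top mass~\cite{Ayyar}. Corrections to the $Z$ couplings of $q$ and $\tau^c$ are of order $v^2/f_\xi^2\sim10^{-3}$, close to the present sensitivity.

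As in Ref.~\cite{CVW}, the TC condensate breaks some accidental $\UU(1)$'s, and the bottom and the tau are still massless. Both problems are solved by dimension-six operators from a higher scale, which conserve $B$ and $L$ and are not needed for Eq.~\eqref{eq:mass}:
\begin{align}
\Lambda_{\rm UV}^2\,\mathcal L_6={}&a_1(\xi_S\xi_w)(\xi_TQ^c)+a_2(\eta_S\eta_s)(\eta_TE)\nonumber\\
&+a_3(\xi_c^\dagger\sbar^\mu\xi_T)(\eta_c^\dagger\sbar_\mu\eta_T)+a_4(Q^cE)(Q^cN)\nonumber\\
&+a_b(\xi_T^\dagger\sbar^\mu\xi_c)(N^{c\dagger}\sbar_\mu b^c)\nonumber\\
&+a_\tau(\xi_T^\dagger\sbar^\mu\xi_w)(N^{c\dagger}\sbar_\mu l)+{\rm h.c.}
\end{align}
The first two terms become masses for $Q$ and $E$. The fourth mixes the two Higgs doublets, so that a non-zero $\theta_t$ induces a non-zero $\theta_b$. The preon currents in the last two terms are flavour currents, and they match onto $J_i{}^j$. They contain $Q^\dagger\sbar^\mu q$ and $Q^\dagger\sbar^\mu\tau^c$ respectively. A Fierz identity then yields $(QN^c)^\dagger(q\,b^c)$ and $(QN^c)^\dagger(l\,\tau^c)$, which give masses proportional to $\sin\theta_b$ to the bottom and the tau.

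No exact Goldstone boson survives, apart from those absorbed by the $W$ and $Z$. To see this, start from the twelve $\UU(1)$ charges of Table~\ref{tab:UV} that have no GETC anomaly. The couplings $a_1$, $a_2$, $a_4$, $a_b$, $a_\tau$ and $m_N$ fix the charges of the six elementary fields in terms of the six labels $h$. Define $x=h(\xi_c)+h(\eta_c)$ and $y=h(\xi_T)+h(\eta_T)$. The coupling $a_3$ imposes $x=y$, and the TC anomaly imposes $3x+(2K-1)y=0$. Hence $x=y=0$, and four charges remain. They are $Y$, $B$, $L$ and the techni-baryon number $h(\xi_T)=-h(\eta_T)=1$. Of these, only $Y$ is broken by $\Sigma$. The lightest state with techni-baryon number is stable.

Finally, the model can be extrapolated to high energies. Writing $dg/d\ln\mu=-b\,g^3/16\pi^2$ and including the light families, the one-loop coefficients above the GETC scale are
\begin{gather}
b_\xi=3K+1\,,\qquad b_\eta=b_\TC=3K-2\,,\nonumber\\
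b_3=\frac{23-2K}{3}\,,\qquad b_2=\frac{12-2K}{3}\,,\nonumber\\
b_Y=-\frac{50+22K}{9}\,.
\end{gather}
Below that scale, $b_\TC=(9K-10)/3>0$. All non-Abelian factors are asymptotically free for $K\leq5$. For $K=4$, $\alpha_Y^{-1}$ is roughly $87$ at $100$~TeV and decreases by about $79$ up to the Planck mass, so there is no Landau pole below it at one loop. The three strong groups have nearly equal ranks and running. Similar couplings at high energy thus lead to the nearby confinement scales that the top mass requires.

In conclusion, we have shown that GETC with a single BY or GG group cannot by itself give mass to the top without leaving massless coloured exotics, and that two groups evade this obstruction. In the resulting model, nucleon decay places no bound on the compositeness scale. The top couples to a Goldstone Higgs through gauge dynamics alone, and it is accompanied by a quark with $B=-2/3$, $L=-1$ and mass $m_t/\sin\theta_t$. These statements follow from (A1), (A2) and symmetry, given non-zero values of the strong coefficients in Eq.~\eqref{eq:M}. The numerical scales are estimates. We have not computed the Higgs potential, which must be tuned to give a small $\theta_t$ and the observed Higgs mass. Nor have we addressed the masses of the light families, the flavour constraints that depend on them, or the cosmology of the stable techni-baryon. The TC part of the construction can be tested on the Lattice, by computing $G(0)$ in an $\SU(4)$ theory with seven Dirac fundamentals and one Dirac sextet.

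\end{document}
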